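\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GLP}{\mathrm{GLP}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\lVert #1\rVert}

\title{A short proof that GLP is the logic of periodic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

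\begin{document}
\maketitle

\begin{abstract}
Beklemishev and Wang proved that the polymodal provability logic GLP is the logic of any ordinal $\Omega\geq\varepsilon_0$ with Icard's topologies, when the variables range over a certain algebra of periodic sets. Their proof passes through an auxiliary logic J, its Kripke completeness, and a special class of morphisms onto finite trees.

We give a direct proof that uses none of these. It rests on one operation on sets of ordinals and a formula for the derivatives of its values. Periodic sets are locally of this form, which gives closure under derivatives and soundness. The same operation builds countermodels out of maximal consistent sets, which gives completeness. The fragments with finitely many modalities are covered as well, with the optimal bounds on $\Omega$.
\end{abstract}

\section{Introduction}

Japaridze's logic $\GLP$~\cite{Jap86,Boo93} describes a sequence of provability predicates of increasing strength. No class of Kripke frames characterizes it, and this has led to the study of topological models, in which each diamond is read as a derived set operator; see the survey~\cite{BG14}. Icard~\cite{Ica11} found explicit topologies on the ordinals that are adequate for the formulas without variables. Beklemishev and Gabelaia~\cite{BG13} proved topological completeness for the whole logic, using topologies obtained from Zorn's lemma. Fern\'andez-Duque~\cite{FD14} showed that Icard's topologies suffice if the variables are restricted to a suitable algebra of sets.

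Beklemishev and Wang~\cite{BW24}, extending the bimodal case treated in Wang's thesis~\cite{Wang23}, found an explicit algebra of this kind. They defined the \emph{$n$-periodic} sets of ordinals and proved that these sets form a general topological frame whose logic is $\GLP$, on every ordinal from $\varepsilon_0$ onwards. They also proved the corresponding result for each fragment with finitely many modalities.

Their argument has two parts. The first shows, by a series of case analyses on transfinite words, that periodic sets are closed under the Boolean and derivative operations. The second follows~\cite{BG13}. A formula is translated into the weaker logic $\J$ and refuted on a finite $\J$-tree, by the Kripke completeness theorem of~\cite{Bek10}. A covering lemma then provides a $J_n$-morphism from an ordinal onto the tree, and a transfer theorem pulls the refutation back. Finite $\J$-trees also underlie the recent strong completeness results of Aguilera and Stepanov~\cite{AS26}. Shamkanov's proof of topological completeness~\cite{Sha20} does without them, but its spaces come from a representation of $\GLP$-algebras and are not periodic frames.

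We prove the theorem of Beklemishev and Wang by reducing both parts to one computation. Cut the ordinals into consecutive blocks of equal length. Let $P*A$ be the set that repeats a pattern $P$ in every block, and contains an ordinal lying between the blocks exactly when its last Cantor exponent is in $A$. The derivatives $d_i$ of Icard's topologies satisfy
\[
d_{i+1}(P*A)=d_{i+1}P*d_iA,
\]
and there is a similar rule for $d_0$. A set is $n$-periodic exactly when, near each limit ordinal, it has the form $P*A$ with $A$ being $(n-1)$-periodic. Closure under derivatives and soundness then follow from one induction on $i$. For completeness we label ordinals directly by maximal $\GLP$-consistent sets. The blocks receive witnesses for the first modality, and the remaining points receive a model for the other modalities. The displayed formula verifies the result. No auxiliary logic, translation, tree or morphism is needed, and no earlier completeness theorem is used, not even the one for the G\"odel--L\"ob logic $\GL$.

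Several ingredients are borrowed. The operation $*$ is extracted from the map in the covering lemma of~\cite{BW24}, which in turn adapts the $d$-product construction of~\cite{BG13}. The normalization of periods in Lemma~\ref{modulus} follows~\cite[Lemma~3.2]{BW24}. Lemma~\ref{ell} is known~\cite{BG14}. Choosing witnesses by L\"ob's axiom is standard for $\GL$~\cite{Boo93}, and Aguilera and Fern\'andez-Duque~\cite{AF17} build models of $\GL$ recursively from maximal consistent sets. Our contribution is the local description of periodic sets (Proposition~\ref{local}) and the direct construction of models for all the modalities (Lemma~\ref{realization}). We include proofs of the borrowed lemmas, so the reader needs only ordinal arithmetic and elementary modal logic.

Section~2 fixes notation. Section~3 introduces the operation and computes its derivatives. Section~4 proves closure and soundness, Section~5 constructs the models, and Section~6 states and proves the theorem.

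\section{Preliminaries}

\subsection{The logic and its maximal consistent sets}

The language has a modality $[k]$ for each $k<\omega$, and $\dm k$ stands for $\neg[k]\neg$. The logic $\GLP$ is the least normal polymodal logic containing, for all $k<m$, the schemata
\[
[k]([k]\phi\to\phi)\to[k]\phi,\qquad
[k]\phi\to[m]\phi,\qquad
\dm k\phi\to[m]\dm k\phi .
\]
We call them \emph{L\"ob's axiom}, \emph{monotonicity} and \emph{persistence}. Let $\cL_n$ be the language with modalities $[0],\dots,[n]$, and let $\GLP_n$ be given by the same axioms and rules in $\cL_n$. (It makes no difference to define $\GLP_n$ as $\GLP\cap\cL_n$; the proof of Theorem~\ref{main} shows this.)

For a given $n$, let $W$ be the set of maximal $\GLP_n$-consistent sets of $\cL_n$-formulas. For $k\leq n$ write $uR_kv$ if $[k]\psi\in u$ implies $\psi\in v$, for all $\psi$. Put $R_{n+1}:=\emptyset$.

\begin{lemma}\label{canon}
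Let $k\leq n$ and $u,v\in W$.
\begin{enumerate}
\item $R_k$ is transitive. If $uR_kv$ and $v$ contains $\psi$ or $\dm k\psi$, then $\dm k\psi\in u$.
\item If $uR_{k+1}v$, then $uR_kv$, and every formula $\dm k\psi\in u$ belongs to $v$.
\item If $\dm k\psi\in u$, there is $w\in W$ with $uR_kw$, $\psi\in w$ and $\dm k\psi\notin w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition of $R_k$ and the schema $[k]\psi\to[k][k]\psi$, a standard consequence of L\"ob's axiom~\cite{Boo93}. Part (ii) follows from monotonicity and persistence. In (iii), L\"ob's axiom gives $\dm k(\psi\land\neg\dm k\psi)\in u$. Hence $\{\psi,\neg\dm k\psi\}\cup\{\chi:[k]\chi\in u\}$ is consistent, and we extend it to some $w\in W$.
\end{proof}

\subsection{General topological frames}

The \emph{derivative} of a subset of a topological space is its set of limit points. A \emph{general topological frame} is a set with a family of topologies and a Boolean algebra of subsets closed under the corresponding derivatives $d_k$. A \emph{valuation} $V$ assigns members of this algebra to the variables. It extends to all formulas by reading the connectives as set operations and $[k]$ as the dual of $d_k$, so that $V(\dm k\psi)=d_kV(\psi)$. The \emph{logic} of the frame, written $\Log$, consists of the formulas whose value is the whole space under every valuation.

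We often use the fact that derivatives are local: if two sets agree on an open set, then so do their derivatives.

\subsection{Icard's topologies}

For $\xi>0$ let $\ell\xi$ be the last exponent in the Cantor normal form of $\xi$, and let $\ell0:=0$. A \emph{multiple} of $\pi$ is an ordinal $\pi q$, where $q$ is any ordinal. Thus $\xi>0$ is a multiple of $\omega^\kappa$ iff $\ell\xi\geq\kappa$. Limit ordinals are nonzero. For $\xi>0$,
\begin{equation}\label{onto}
\ell\text{ maps }(\beta,\xi)\text{ onto }[0,\ell\xi),\text{ for all sufficiently large }\beta<\xi.
\end{equation}
Indeed, let $\xi=\gamma+\omega^\rho$ and $\gamma\leq\beta<\xi$. Every point of $(\beta,\xi)$ is $\gamma+\delta$ with $0<\delta<\omega^\rho$, and $\beta+\omega^\sigma$ is such a point for each $\sigma<\rho$.

\begin{definition}
On an ordinal $\Omega$, the topology $\vartheta_i$ is generated by the order topology and the sets $\{\xi:\ell^j\xi>\beta\}$, where $1\leq j\leq i$ and $\beta$ is any ordinal. Its derivative is denoted $d_i$.
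\end{definition}

It is convenient to work in a single large space. Fix an ordinal $\Theta$ with $\omega^\Theta=\Theta$, as large as we please, and put $Z:=[0,\Theta]$. Unless stated otherwise, sets of ordinals are subsets of $Z$, and preimages and derivatives are taken in $Z$.

In every $\vartheta_i$, each ordinal $\Omega\leq\Theta$ is an open subspace of $Z$, the intervals $(\beta,\gamma]$ are clopen, and non-limit ordinals are isolated. For $\gamma<\Theta$ the translation $\xi\mapsto\gamma+\xi$ is an order isomorphism of $(0,\Theta]$ onto $(\gamma,\Theta]$ that preserves $\ell$. Therefore
\begin{equation}\label{shift}
d_i(\gamma+X)=\gamma+d_iX\qquad\text{for }X\subseteq(0,\Theta],
\end{equation}
where $\gamma+X:=\{\gamma+\xi:\xi\in X\}$. Put $A^\uparrow:=(\min A,\Theta]$ for nonempty $A$, and $\emptyset^\uparrow:=\emptyset$.

\begin{lemma}\label{ell}
For every set $A$ we have $d_0\ell^{-1}A=\ell^{-1}(A^\uparrow)$ and $d_{i+1}\ell^{-1}A=\ell^{-1}d_iA$. In particular, $\ell:(Z,\vartheta_{i+1})\to(Z,\vartheta_i)$ is continuous.
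\end{lemma}

\begin{proof}
None of the four sets contains $0$. At a point $\xi>0$ the first equation is immediate from~\eqref{onto}. For the second, a base of punctured $\vartheta_i$-neighborhoods of any point $\xi$ is given by the sets
\[
N_\xi(\beta_0,\dots,\beta_i):=\{\eta<\xi:\ell^j\eta>\beta_j\text{ for }0\leq j\leq i\},
\qquad -1\leq\beta_j<\ell^j\xi .
\]
By~\eqref{onto}, if $\xi>0$ and $\beta_0$ is large enough, then $\ell$ maps $N_\xi(\beta_0,\dots,\beta_{i+1})$ onto $N_{\ell\xi}(\beta_1,\dots,\beta_{i+1})$. So the former set meets $\ell^{-1}A$ iff the latter meets $A$. This proves the second equation, which implies that preimages of closed sets are closed.
\end{proof}

\section{Periodic sets of ordinals}

\subsection{Blocks and joints}

Let $0<\pi<\Theta$, and let $\kappa$ be the leading exponent of $\pi$, so that $\pi\omega=\omega^{\kappa+1}$. The \emph{$\pi$-blocks} are the pairwise disjoint intervals $(\pi q,\pi q+\pi]$ for $q<\Theta$. The nonzero points of $Z$ outside the blocks are the ordinals $\pi q$ with $q$ a limit. We call them \emph{$\pi$-joints}. They are the nonzero multiples of $\pi\omega$, so
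\[
\xi\text{ is a $\pi$-joint}\iff\ell\xi>\kappa .
\]
In particular, the set of joints is $\vartheta_1$-open. If $\lambda$ is a joint and $\beta<\lambda$, then $(\beta,\lambda)$ contains a whole block.

\begin{definition}
For $P\subseteq(0,\pi]$ and $A\subseteq Z$ put
\[
P*_\pi A:=\bigcup_{q<\Theta}(\pi q+P)\ \cup\ \ell^{-1}\bigl(A\cap(\kappa,\Theta]\bigr).
\]
We omit $\pi$ when it is understood.
\end{definition}

So $P*A$ is a copy of $P$ in each block, and it agrees with $\ell^{-1}A$ on the joints. For fixed $\pi$, Boolean operations on such sets, relative to $(0,\Theta]$, act on $P$ and $A$ separately. The next lemma says that derivatives almost do the same.

\begin{lemma}[derivative formula]\label{deriv}
We have $d_i(P*A)=d_iP*A'$, where
\[
A':=\begin{cases}
d_{i-1}A,&\text{if }i>0,\\
Z,&\text{if }i=0\text{ and }P\neq\emptyset,\\
(A\cap(\kappa,\Theta])^\uparrow,&\text{if }i=0\text{ and }P=\emptyset.
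\end{cases}
\]
\end{lemma}

\begin{proof}
The blocks are open, so the two sides agree on them by~\eqref{shift}. Consider the joints. If $i>0$, they form a $\vartheta_i$-open set on which $P*A$ agrees with $\ell^{-1}A$, and Lemma~\ref{ell} applies. If $i=0$ and $P\neq\emptyset$, then $P*A$ meets every block, so every joint is a limit point of it. If $i=0$ and $P=\emptyset$, then $P*A=\ell^{-1}(A\cap(\kappa,\Theta])$, and Lemma~\ref{ell} applies again.
\end{proof}

\subsection{Hereditarily periodic sets}

A \emph{word} $t$ is a function from an ordinal $|t|$ to $\{0,1\}$. We write $st$ for concatenation and $t^\alpha$ for the concatenation of $\alpha$ copies of $t$.

\begin{definition}[\cite{BW24}]
A set $X$ is \emph{ultimately periodic} (u.p.) in a limit ordinal $\lambda$ if the characteristic function of $X$ on $\lambda$ has the form $st^\alpha$, with $|t|>0$ and $\alpha$ a limit. A set $X\subseteq\Omega$ is \emph{hereditarily periodic} in $\Omega$ if it is u.p.\ in every limit $\lambda\leq\Omega$. The family of these sets is $\HH_0(\Omega)$. We write $\HH_0$ for $\HH_0(Z)$.
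\end{definition}

A word has the form $st^\alpha$ iff any given nonempty end segment of it has this form, since a nonempty end segment of a limit ordinal has limit order type.

Every $\xi$ is uniquely $\pi q+r$ with $r<\pi$, and $r$ is its \emph{remainder} modulo $\pi$. Call $\pi$ a \emph{modulus} of $X$ at $\lambda$ if $\lambda$ is a $\pi$-joint and, for all sufficiently large $\xi<\lambda$, membership of $\xi$ in $X$ depends only on this remainder. A set with a modulus at $\lambda$ is u.p.\ in $\lambda$: cut its word at a large multiple of $\pi$. The converse holds in the following form.

\begin{lemma}\label{modulus}
Finitely many sets that are u.p.\ in $\lambda$ have a common modulus at $\lambda$.
\end{lemma}

\begin{proof}
It is enough to find for each of the sets a modulus of the form $\omega^{\kappa_j}m_j$ with $0<m_j<\omega$. Indeed, $\pi:=\omega^{\max_j\kappa_j}\prod_jm_j$ is then a multiple of each of these moduli, so the remainder modulo $\pi$ determines the other remainders, and $\lambda$ is still a $\pi$-joint.

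So consider one word $st^\alpha$ of length $\lambda$. We rewrite it so that the length of the period has the required form and the length of the prefix is a multiple of it. Let $|t|=\omega^\kappa m+\delta$ with $0<m<\omega$ and $\delta<\omega^\kappa$.

If $\alpha=\omega\alpha'$ with $\alpha'$ a limit, use $(st^\omega)(t^\omega)^{\alpha'}$. Here $|t^\omega|=\omega^{\kappa+1}$, and $|s|+\omega^{\kappa+1}$ is a multiple of it.

Otherwise we can enlarge $s$ so that $\alpha=\omega$. Then $\ell\lambda=\kappa+1$, so there is a multiple of $\omega^\kappa m$ in $(|s|,\lambda)$. Write it as $|st^et_1|$, where $e<\omega$, $t=t_1t_2$ and $|t_1|>0$. Since $\ell|t_1|\geq\kappa$, we have $|t_1|=\omega^\kappa m'$ with $0<m'\leq m$, and $|t_2|=\omega^\kappa(m-m')+\delta$. Hence $|t_2t_1|=\omega^\kappa m$, and we use $(st^et_1)(t_2t_1)^\omega$.
\end{proof}

\begin{corollary}\label{bool}
$\HH_0$ is a Boolean algebra. It contains $I$ and $\ell^{-1}I$ for every interval $I$.
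\end{corollary}

\begin{proof}
A common modulus of some sets is a modulus of their Boolean combinations. An interval has modulus $1$ at every limit. The set $\ell^{-1}[\kappa,\Theta]$ has modulus $\omega^\kappa$ at a limit $\lambda$ if $\ell\lambda>\kappa$; otherwise it misses a final segment of $\lambda$, by~\eqref{onto}.
\end{proof}

\section{$n$-periodic sets and soundness}

\begin{definition}[\cite{BW24}]
Put $\VV_0(\Omega):=\HH_0(\Omega)$ and
\[
\VV_{n+1}(\Omega):=\{B\cap\ell^{-1}C: B\in\HH_0(\Omega),\ C\in\VV_n(\Omega)\}.
\]
The \emph{$n$-periodic} sets in $\Omega$ are the finite unions of members of $\VV_n(\Omega)$. They form the family $\HH_n(\Omega)$, and $\HH(\Omega):=\bigcup_n\HH_n(\Omega)$.
\end{definition}

Again we omit $\Omega$ when it is $Z$. Let $\HH_{-1}$ be the algebra of finite unions of intervals of $Z$. By Corollary~\ref{bool} and induction, $\HH_{-1}\subseteq\HH_0\subseteq\HH_1\subseteq\cdots$, and for each $n\geq0$ the family $\HH_n$ is the Boolean algebra generated by the two algebras $\HH_0$ and $\{\ell^{-1}C:C\in\HH_{n-1}\}$. Moreover,
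\begin{equation}\label{restrict}
\HH_n(\Omega)=\{X\cap\Omega:X\in\HH_n\}\qquad(n\geq0,\ \Omega\leq\Theta).
\end{equation}
For $n=0$ this holds because a subset of $\Omega$ is u.p.\ in every limit above $\Omega$. The induction step holds because $\ell$ maps $\Omega$ into itself.

\begin{lemma}\label{closure}
\begin{enumerate}
\item Let $n\geq-1$, $\gamma<\Theta$ and $X\subseteq(0,\Theta]$. Then $X\in\HH_n$ iff $\gamma+X\in\HH_n$.
\item Let $n\geq0$ and $P\subseteq(0,\pi]$. If $P\in\HH_n$ and $A\in\HH_{n-1}$, then $P*_\pi A\in\HH_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for $n=-1$. It holds for $n=0$ because ultimate periodicity depends only on end segments. For $n>0$ both directions follow from the case $n=0$ and the identity $\gamma+(B\cap\ell^{-1}C)=(\gamma+B)\cap\ell^{-1}C$, where $B\subseteq(0,\Theta]$.

(ii) Since $\ell^{-1}(A\cap(\kappa,\Theta])\in\HH_n$, we may assume $A=\emptyset$. Since $(B\cap\ell^{-1}C)*\emptyset=(B*\emptyset)\cap\ell^{-1}C$ for $B\subseteq(0,\pi]$, we may also assume $n=0$. Let $\lambda$ be a limit. If $\lambda$ lies in a block, then $P*\emptyset$ agrees on that block with a translate of $P$, so it is u.p.\ in $\lambda$. If $\ell\lambda=\kappa+1$, then a final segment of $\lambda$ has no joints, so $\pi$ is a modulus of $P*\emptyset$ at $\lambda$. If $\ell\lambda>\kappa+1$, then $\pi\omega$ is a modulus.
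\end{proof}

Say that $X$ \emph{has the form $P*_\pi A$ at $\lambda$} if $\lambda$ is a $\pi$-joint and the two sets agree on $(\beta,\lambda]$ for some $\beta<\lambda$. The point of the next statement is that it places no condition on $P$.

\begin{proposition}[local form]\label{local}
Let $n\geq0$. A set $X$ belongs to $\HH_n$ iff at every limit $\lambda\in Z$ it has the form $P*_\pi A$, for some $\pi$, some $P\subseteq(0,\pi]$ and some $A\in\HH_{n-1}$.
\end{proposition}

\begin{proof}
Let $X$ be a Boolean combination of finitely many sets $B\in\HH_0$ and $\ell^{-1}C$ with $C\in\HH_{n-1}$. Take a common modulus $\pi$ of the sets $B$ at $\lambda$. All joints have remainder $0$, so on a final segment of $\lambda$ each $B$ agrees with a set $P*\emptyset$ or $P*Z$. Each $\ell^{-1}C$ agrees on $(0,\Theta]$ with $((0,\pi]\cap\ell^{-1}C)*C$. Taking the Boolean combination, we see that $X$ agrees on a final segment of $\lambda$ with some $P*A$, where $A\in\HH_{n-1}$. To get agreement at $\lambda$ itself, add the point $\ell\lambda$ to $A$ or remove it. By~\eqref{onto}, this changes nothing at sufficiently large $\xi<\lambda$.

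Conversely, suppose $X$ has such a form at every limit. We show $X\cap[0,\lambda]\in\HH_n$ by induction on $\lambda\leq\Theta$. At a non-limit stage at most one point is added. At a limit $\lambda$, let $X$ agree with $P*A$ on $(\beta,\lambda]$, and choose a block inside $(\beta,\lambda)$. The part of $X$ in this block is a translate of $P$, and it belongs to $\HH_n$ by the induction hypothesis. Lemma~\ref{closure} gives $P\in\HH_n$ and then $P*A\in\HH_n$. Hence
\[
X\cap[0,\lambda]=(X\cap[0,\beta])\cup((P*A)\cap(\beta,\lambda])\in\HH_n.\qedhere
\]
\end{proof}

\begin{proposition}\label{open}
If $X\in\HH$, then $d_iX$ belongs to $\HH_i$ and is $\vartheta_{i+1}$-open.
\end{proposition}

\begin{proof}
We use induction on $i$. At any limit $\lambda$, the set $X$ has the form $P*A$ with $A\in\HH$. So $d_iX$ has the form $d_iP*A'$ at $\lambda$, with $A'$ as in Lemma~\ref{deriv}. The set $A'$ belongs to $\HH_{i-1}$ and is $\vartheta_i$-open: for $i=0$ it is an open interval, and for $i>0$ this is the induction hypothesis. Thus $d_iX\in\HH_i$ by Proposition~\ref{local}.

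If $\lambda\in d_iX$, then $\lambda$ is a limit, and $d_iX$ agrees with $\ell^{-1}A'$ on the joints in some $(\beta,\lambda]$. These joints form a $\vartheta_1$-neighborhood of $\lambda$, and $\ell^{-1}A'$ is $\vartheta_{i+1}$-open by Lemma~\ref{ell}. So $d_iX$ contains a $\vartheta_{i+1}$-neighborhood of $\lambda$.
\end{proof}

\begin{corollary}[soundness]\label{sound}
For every ordinal $\Omega$ and every $n<\omega$, the structures
\[
\mathcal F_n(\Omega):=(\Omega;\vartheta_0,\dots,\vartheta_n;\HH_n(\Omega)),\qquad
\mathcal F(\Omega):=(\Omega;(\vartheta_i)_{i<\omega};\HH(\Omega))
\]
are general topological frames. They validate all theorems of $\GLP$ in their respective languages.
\end{corollary}

\begin{proof}
Take $\Theta\geq\Omega$. Since $\Omega$ is open in $Z$, Proposition~\ref{open} and~\eqref{restrict} give closure under the derivatives. It remains to check the axioms in $\mathcal F(\Omega)$. Normality holds for any derivative, monotonicity holds because the topologies increase, and persistence follows from the openness in Proposition~\ref{open}. L\"ob's axiom amounts to $d_kX\subseteq d_k(X\setminus d_kX)$. Let $U$ be a $\vartheta_k$-open neighborhood of a point $\xi\in d_kX$. As initial segments are open, the least element of $U\cap X$ is smaller than $\xi$ and is not in $d_kX$. This proves the inclusion.
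\end{proof}

\section{Realization lemma}

Put $\omega_0:=1$ and $\omega_{j+1}:=\omega^{\omega_j}$. These countable ordinals are closed under addition and have supremum $\varepsilon_0$.

Fix $n$ and a finite set $\Sigma$ of $\cL_n$-formulas, and let $W$ and $R_k$ be as in Section~2.1. For a function $f:(0,\lambda]\to W$ write $\val\psi_f:=\{\xi:\psi\in f(\xi)\}$. We deal with the modalities one at a time, starting from the last. At stage $k$ the diamonds $\dm k,\dots,\dm n$ are interpreted by $d_0,\dots,d_{n-k}$.

\begin{definition}
Let $0\leq k\leq n+1$. A \emph{$k$-model} is a function $f:(0,\lambda]\to W$ with $0<\lambda<\omega_{n-k+2}$ such that
\begin{itemize}
\item[(a)] $\val\psi_f\in\HH_{n-k}$ for every $\cL_n$-formula $\psi$;
\item[(b)] $\val{\dm{k+i}\psi}_f=d_i\val\psi_f$ for all $\psi\in\Sigma$ and $0\leq i\leq n-k$.
\end{itemize}
It \emph{realizes} $u\in W$ if
\begin{itemize}
\item[(c)] $f(\lambda)=u$, and $uR_kf(\xi)$ whenever $0<\xi<\lambda$.
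\end{itemize}
\end{definition}

The concatenation of functions on $(0,\lambda]$ and $(0,\lambda']$ is a function on $(0,\lambda+\lambda']$. By~\eqref{shift} and Lemma~\ref{closure}(i), the concatenation of two $k$-models is a $k$-model.

\begin{lemma}[realization]\label{realization}
For each $k\leq n+1$, every $u\in W$ is realized by a $k$-model.
\end{lemma}

\begin{proof}
We use downward induction on $k$. For $k=n+1$ take the one-point function $1\mapsto u$. For $k\leq n$ we use a second induction, on the size of
\[
D(u):=\{\psi\in\Sigma:\dm k\psi\in u\}.
\]
If $D(u)=\emptyset$, the one-point function works again, because by monotonicity both sides of (b) are empty.

Suppose $D(u)\neq\emptyset$. For each $\psi\in D(u)$, Lemma~\ref{canon}(iii) gives $w_\psi$ with $uR_kw_\psi$, $\psi\in w_\psi$ and $\dm k\psi\notin w_\psi$. By Lemma~\ref{canon}(i) we have $D(w_\psi)\subsetneq D(u)$, so $w_\psi$ is realized by a $k$-model. Concatenate these finitely many models into a $k$-model $g:(0,\pi]\to W$. Then $\val\psi_g\neq\emptyset$ for each $\psi\in D(u)$, and by transitivity all values of $g$ are $R_k$-successors of $u$. The outer induction hypothesis gives a $(k+1)$-model $h:(0,\mu]\to W$ realizing $u$.

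Let $\kappa$ be the leading exponent of $\pi$, and put $\lambda:=\omega^{\kappa+\mu}$. Since $\kappa,\mu<\omega_{n-k+1}$, we have $\lambda<\omega_{n-k+2}$. The ordinal $\lambda$ is a $\pi$-joint, and each smaller joint $\xi$ has $\ell\xi=\kappa+\sigma$ with $0<\sigma<\mu$. Define $f$ on $(0,\lambda]$ by placing $g$ on the blocks and $h$ on the joints:
\[
f(\xi):=\begin{cases}
g(r),&\text{if }\xi=\pi q+r\text{ with }0<r\leq\pi,\\
h(\sigma),&\text{if }\ell\xi=\kappa+\sigma\text{ with }0<\sigma\leq\mu.
\end{cases}
\]
Thus, for every formula $\psi$,
\begin{equation}\label{value}
\val\psi_f=\bigl(\val\psi_g*_\pi(\kappa+\val\psi_h)\bigr)\cap(0,\lambda].
\end{equation}

Condition (a) follows from~\eqref{value} and Lemma~\ref{closure}. For (c), we have $f(\lambda)=h(\mu)=u$. At any other point, the value of $f$ is a value of $g$ or an $R_{k+1}$-successor of $u$, and hence an $R_k$-successor of $u$ by Lemma~\ref{canon}(ii). It remains to check (b) for $\psi\in\Sigma$. Both sides are subsets of the clopen interval $(0,\lambda]$, and we compute within it.

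\medskip
\textsc{Case 1:} $i>0$. By~\eqref{value}, Lemma~\ref{deriv} and~\eqref{shift}, followed by (b) for $g$ and $h$,
\begin{align*}
d_i\val\psi_f&=d_i\val\psi_g*(\kappa+d_{i-1}\val\psi_h)\\
&=\val{\dm{k+i}\psi}_g*(\kappa+\val{\dm{k+i}\psi}_h)=\val{\dm{k+i}\psi}_f .
\end{align*}

\textsc{Case 2:} $i=0$ and $\psi\in D(u)$. Since $\val\psi_g\neq\emptyset$, Lemma~\ref{deriv} and (b) for $g$ give $d_0\val\psi_f=\val{\dm k\psi}_g*Z$. This is $\val{\dm k\psi}_f$, because every value of $h$ contains $\dm k\psi$ by Lemma~\ref{canon}(ii).

\medskip
\textsc{Case 3:} $i=0$ and $\psi\notin D(u)$. By (c) and Lemma~\ref{canon}(i), we have $\val\psi_f\subseteq\{\lambda\}$ and $\val{\dm k\psi}_f=\emptyset$. So both sides of (b) are empty.
\end{proof}

\section{Completeness}

We can now prove the theorem of Beklemishev and Wang, together with the sharpness of its bounds.

\begin{theorem}\label{main}
Let $\Omega$ be an ordinal and $n<\omega$.
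\begin{enumerate}
\item $\Log(\Omega;\vartheta_0,\dots,\vartheta_n;\HH_n(\Omega))=\GLP_n$ if and only if $\Omega\geq\omega_{n+2}$.
\item $\Log(\Omega;(\vartheta_i)_{i<\omega};\HH(\Omega))=\GLP$ if and only if $\Omega\geq\varepsilon_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Theta\geq\Omega$. Corollary~\ref{sound} gives
\[
\GLP_n\subseteq\GLP\cap\cL_n\subseteq\Log(\mathcal F_n(\Omega)),\qquad
\GLP\subseteq\Log(\mathcal F(\Omega)).
\]

Suppose $\Omega\geq\omega_{n+2}$ and $\phi$ is an $\cL_n$-formula with $\GLP_n\nvdash\phi$. Choose $u\in W$ with $\phi\notin u$, and let $\Sigma$ consist of the negations of the subformulas of $\phi$. By Lemma~\ref{realization}, some $0$-model $f:(0,\lambda]\to W$ realizes $u$. As $\lambda<\Omega$, condition (a) and~\eqref{restrict} show that $V(p):=\val p_f$ is a valuation in $\mathcal F_n(\Omega)$. By induction on the subformulas $\psi$ of $\phi$,
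\[
V(\psi)\cap(0,\lambda]=\val\psi_f .
\]
The Boolean steps hold because the values of $f$ are maximal consistent sets. The modal step holds because $(0,\lambda]$ is open and, by (b), $\val{[i]\psi}_f=(0,\lambda]\setminus d_i\val{\neg\psi}_f$. Since $f(\lambda)=u$, we get $\lambda\notin V(\phi)$. This proves the ``if'' part of (i).

If $\Omega\geq\varepsilon_0$ and $\GLP\nvdash\phi$, choose $n$ with $\phi\in\cL_n$. Then $\GLP_n\nvdash\phi$, and the same valuation refutes $\phi$ in $\mathcal F(\Omega)$. This proves the ``if'' part of (ii).

For the converses, Lemma~\ref{ell} gives $d_n^mZ=\{\xi:\ell^{n+1}\xi\geq m\}$ for all $m<\omega$. For $m>0$, the least element of this set is obtained from $m$ by applying $\alpha\mapsto\omega^\alpha$ exactly $n+1$ times. These least elements increase to $\omega_{n+2}$. So each formula $[n]^m\bot$ fails in $\mathcal F(\varepsilon_0)$ and is not a theorem of $\GLP$, whereas one of them is valid on $\Omega$ if $\Omega<\omega_{n+2}$. Finally, every $\Omega<\varepsilon_0$ is below some $\omega_{n+2}$.
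\end{proof}

\begin{remark}
In~\cite[Theorem~2]{BW24} the bound in (i) is printed as $\omega_{n+1}$. With the convention $\omega_0=1$, used both there and here, this is a slip in the index: for $n=0$ it would allow the discrete space $\omega$. The covering lemma of that paper has the bound $\omega_{n+2}$, and Theorem~\ref{main} shows that it cannot be lowered. In part (ii) of their statement, the algebra printed as $\HH_n(\Omega)$ is to be read as the union $\HH(\Omega)$.
\end{remark}

\end{document}
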